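\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\newtheorem{obs}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\V}{\mathcal{V}}
\newcommand{\out}{\mathrm{out}}
\newenvironment{claimproof}{\noindent\underline{Proof of Claim}.\ }{\hfill$\diamond$\par\smallskip}
\newcommand{\problembox}[3]{\par\smallskip\noindent\fbox{\parbox{0.97\textwidth}{%
\begin{center}\textbf{#1}\end{center}\textbf{Given:} #2\\ #3}}\par\smallskip}

\begin{document}

\title{Von Neumann-Morgenstern Stability in Multi-Sided Assignment Games:\\ Non-Existence, Structure, and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a market with $m$ sides, in which each coalition made of one agent per side can produce a given value and divide it freely. For $m=2$, the associated game always has a \emph{von Neumann-Morgenstern (vNM) stable set}, and its core is such a set exactly when the valuation has a \emph{dominant diagonal}. We determine what happens to both theorems for $m\ge3$. The second holds for every $m$. The first fails for every $m\geq 3$, and it does so on an open set of markets with non-empty core and $15$ agents per side. More generally, we associate to every digraph a three-sided market whose vNM stable sets are in bijection with the kernels of the digraph. It follows that deciding existence is NP-hard, even when an optimal matching and a point of the core are given.
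\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{$m$-sided assignment market} is given by $m\ge2$ disjoint sets of $n$ agents, called \emph{sides}, and by a value $w(T)\ge0$ for each \emph{basic coalition} $T$, that is, for each set with exactly one agent from every side. The worth of a set of agents is the largest total value of disjoint basic coalitions that it contains. The case $m=2$ is the assignment game of Shapley and Shubik~\cite{SS}. The case $m\geq3$, studied by Kaneko and Wooders~\cite{KW} and by Quint~\cite{Quint}, models trades that need, for instance, a supplier, a manufacturer, and a buyer.

With two sides the core is never empty, while with three it can be~\cite{KW}. Even a non-empty core may fail to explain why the other outcomes are rejected, since an outcome outside the core need not be dominated by one inside it. The solution concept of von Neumann and Morgenstern~\cite{vNM} asks for such an explanation. A set of outcomes is \emph{vNM stable} if none of its members dominates another, and each outcome outside the set is dominated by a member. Lucas~\cite{Lucas} showed that a cooperative game may have no vNM stable set, so existence has to be decided class by class.

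\paragraph{Two Theorems on Two-Sided Markets.} Number the agents so that an optimal matching lies on the diagonal of $w$. The diagonal is \emph{dominant} if no agent belongs to a basic coalition more valuable than the one she is matched in. Solymosi and Raghavan~\cite{SR} proved that the core of a two-sided market is vNM stable if and only if the diagonal is dominant. N\'u\~nez and Rafels~\cite{NR} proved that every two-sided market has a vNM stable set, settling a question that goes back to~\cite{SS}.

Atay and N\'u\~nez~\cite{AN} investigated whether these theorems extend to three sides. They showed that a dominant diagonal remains necessary for core stability, and that it is sufficient when $n=2$. They also showed that the construction of~\cite{NR} may fail to produce a vNM stable set. This leaves two questions which, to the best of our knowledge, have remained open. Does every three-sided market have a vNM stable set? Does a dominant diagonal imply core stability when $n>2$?

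\subsection{Overview of Contributions and Techniques}

We answer both questions, for any number of sides.

\paragraph{Existence and Complexity Results.} Our main result is that, for all $m\ge3$ and $n\ge15$, there is a non-empty open set of valuations whose markets have a non-empty core and no vNM stable set (Theorem~\ref{thm:main}). Together with~\cite{NR}, this shows that existence is guaranteed exactly when $m=2$, and that for $m\ge 3$ it cannot be recovered by a genericity assumption. We also show that three-sided markets encode the kernels of arbitrary digraphs (Theorem~\ref{thm:bijection}), so that deciding existence is NP-hard and counting vNM stable sets is \#P-hard (Corollary~\ref{cor:hard}). On the positive side, for all $m$ and $n$, the core is vNM stable if and only if the diagonal is dominant (Theorem~\ref{thm:core}).

\paragraph{From Coalitions to Disjunctions.} Call the basic coalitions on the diagonal \emph{blocks}. In the markets that we construct, every vNM stable set consists of outcomes in which each block divides exactly its own value. Among these outcomes, an agent who receives the whole value of her block cannot gain, and so she joins no objection. The next example shows the effect.

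\begin{example}\label{ex:intro}
Take three sides and three blocks of value $10$. Let $T$ be a basic coalition with one agent from each block, let $w(T)=12$, and let all other values be $0$. Consider the outcomes in which each block divides $10$. Such an outcome is undominated by the others if and only if $T$ receives at least $12$ \emph{or} some member of $T$ receives $10$. In particular, if two members of $T$ receive less than $2$ in total, then the third one receives $10$, and her two partners receive nothing.
\end{example}

Hence a coalition that is more valuable than a block imposes a disjunction, and can turn small payoffs into payoffs that are exactly zero.

\paragraph{From Disjunctions to Kernels.} Given a digraph, we create for each vertex $u$ a basic coalition $S_u$ of small value. We then chain disjunctions so that, whenever $S_u$ can use an outcome to object, that outcome is very poor for $S_v$, for all arcs $uv$. As a consequence, the vertices whose coalitions can object from within a given vNM stable set form a kernel. The directed triangle has no kernel, and so its market has no vNM stable set.

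\subsection{Further Discussion on Related Work}

The closest works are~\cite{AN,NR,SR}, discussed above. Three ingredients of our construction come from the ten-person game of Lucas~\cite{Lucas}: a partition of the players that confines all vNM stable sets to a product of simplices, players who cannot gain because they are at their largest payoff, and an odd cycle of dominations. His game uses coalitions of up to five players, and its three cyclic coalitions have common members. Here only triples that respect the sides are available. Our cyclic coalitions are pairwise disjoint, and the contradiction does not rely on any equality between values. Lucas and Rabie~\cite{LR} gave games with empty core and no vNM stable set. The use of digraph kernels as an abstract form of stability is due to von Neumann and Morgenstern~\cite{vNM}.

In the marriage model, which has no money, a vNM stable set always exists and can be computed efficiently~\cite{Ehlers,Wako}. Atay, N\'u\~nez, and Solymosi~\cite{ANS} show that, in many-to-one assignment markets, a dominant diagonal does not imply core stability, in contrast with Theorem~\ref{thm:core}. Karmokar and Mishra~\cite{KM} give a non-existence example in a different model of job matching. Apart from the hardness of problems on kernels~\cite{Chvatal,SC}, our proofs use no earlier results.

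\section{Preliminaries}\label{sec:prelim}

\subsection{Markets, Imputations, and Domination}

\paragraph{Markets.} Let $I$ be a set of $n$ indices. Side $k\in\{1,\dots,m\}$ consists of the agents $i^k$ with $i\in I$, and $N$ is the set of all agents. We identify a market with its valuation $w$. For $S\subseteq N$, let $\nu(S)$ be the maximum of $\sum_{T\in\mu}w(T)$ over all families $\mu$ of pairwise disjoint basic coalitions contained in $S$. When $m=3$, basic coalitions are called \emph{triples}.

\emph{Block} $i$ is the basic coalition $\{i^1,\dots,i^m\}$, and $w_i$ denotes its value. The diagonal is \emph{optimal} if $\nu(N)=\sum_i w_i$, which can always be achieved by renumbering the agents. It is \emph{dominant} if $w(T)\le w_i$ whenever the basic coalition $T$ meets block $i$.

\paragraph{Domination.} For $p\in\mathbb R^N$ and $S \subseteq N$, write $p(S)=\sum_{a\in S}p(a)$. An \emph{imputation} is a vector $p\ge0$ with $p(N)=\nu(N)$. The \emph{core} consists of the imputations with $p(T)\ge w(T)$ for all basic coalitions $T$. We write ``$p<q$ on $S$'' if $p(a)<q(a)$ for all $a\in S$. An imputation $q$ \emph{dominates} an imputation $p$ \emph{via} $S\neq\emptyset$ if $p<q$ on $S$ and $q(S)\le\nu(S)$.

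A set $\V$ of imputations is \emph{internally stable} if no member of $\V$ dominates another, and \emph{externally stable} if each imputation outside $\V$ is dominated by a member of $\V$. It is \emph{vNM stable} if it is both. The next lemma is standard; see Appendix~\ref{app:basic} for a proof. From now on, we only consider domination via basic coalitions.

\begin{lemma}\label{lem:basic}
If $q$ dominates $p$, then it does so via a basic coalition. Hence, points of the core are undominated and belong to every vNM stable set.
\end{lemma}

\subsection{The Principal Section, Safe Points, and Probes}

Suppose that the diagonal is optimal. A \emph{division} of block $i$ is a non-negative vector on its agents with sum $w_i$. The \emph{principal section} $\Pi$ is the set of imputations that restrict to a division on every block. It contains the core. Each imputation outside $\Pi$ gives some block $i$ less than $w_i$.

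\begin{definition}
Let $p\in\Pi$. Agent $i^k$ is \emph{full} in $p$ if $p(i^k)=w_i$. We say that $p$ is \emph{safe} at a basic coalition $T$ if $p(T)\ge w(T)$ or some member of $T$ is full in $p$. We say that $p$ is a \emph{$T$-probe} if $p(T)\le w(T)$ and $p$ is safe at every basic coalition other than $T$.
\end{definition}

\begin{obs}\label{obs:safe}
If $p\in\Pi$ is safe at $T$, then no point of $\Pi$ dominates $p$ via $T$.
\end{obs}

\begin{lemma}\label{lem:probe}
Let $\V\subseteq\Pi$ be vNM stable and let $q$ be a $T$-probe. Then no $p\in\V$ satisfies $p<q$ on $T$.
\end{lemma}
\begin{proof}
Suppose that $p\in\V$ and $p<q$ on $T$. Then $q$ dominates $p$, so $q\notin\V$. Hence some $q'\in\V$ dominates $q$, and by Observation~\ref{obs:safe} it does so via $T$. But then $q'$ dominates $p$, a contradiction.
\end{proof}

\subsection{The problems of interest}

Finding an optimal matching is already NP-hard for three sides. To separate this difficulty from that of vNM stability, we include an optimal matching in the input.

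\problembox{Existence of a vNM Stable Set \texttt{(EvNM)}}{A three-sided market with integer values and optimal diagonal, and a point of its core.}{\textbf{Decide:} If the market has a vNM stable set.}

Our digraphs are finite and have no loops, and $\out(u)$ is the set of out-neighbors of a vertex $u$. A \emph{kernel} is a set $K$ of vertices such that, for every vertex $u$, we have $u\in K$ if and only if $\out(u)\cap K=\emptyset$.

\problembox{Existence of a Kernel \texttt{(Kernel)}}{A digraph $D$.}{\textbf{Decide:} If $D$ has a kernel.}

\texttt{Kernel} is NP-complete~\cite{Chvatal}, and counting the kernels of a digraph is \#P-complete~\cite{SC}; see also~\cite{Fraenkel}.

\section{Markets with a dominant diagonal}\label{sec:core}

The goal of this section is to prove the following. The case $m=2$ is from~\cite{SR}. For $m=3$, necessity, as well as sufficiency when $n=2$, are from~\cite{AN}.

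\begin{theorem}\label{thm:core}
Consider an $m$-sided market with optimal diagonal. Its core is vNM stable if and only if the diagonal is dominant.
\end{theorem}

To prove sufficiency, we collect the same amount from each block and return it to the sides in fixed proportions. As long as no block is exhausted, the total received by a basic coalition does not depend on these proportions. We can therefore choose them last.

\begin{proof}
$(\Rightarrow)$ Fix a side $k$, and let $p\in\Pi$ be the point in which all agents of side $k$ are full. It is safe at every basic coalition, so no point of the core dominates it. By external stability, $p$ is in the core. Hence $w(T)\le p(T)=w_i$ whenever $i^k\in T$.

$(\Leftarrow)$ The core is internally stable by Lemma~\ref{lem:basic}. Let $\Delta=\{\lambda\in\mathbb R^m:\lambda\ge0,\ \sum_k\lambda_k=1\}$. For a basic coalition $T$, let $\omega_T$ be the smallest value of a block that meets $T$, so that $w(T)\le\omega_T$. Let $p$ be an imputation outside the core.

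Suppose first that $p\notin\Pi$, and let block $j$ receive less than $w_j$. Choose $\lambda\in\Delta$ with $\lambda_kw_j>p(j^k)$ for all $k$, and set $q(i^k)=\lambda_kw_i$ for all $i,k$. Then $q(T)\ge\omega_T\ge w(T)$ for every $T$. So $q$ is in the core, and it dominates $p$ via block $j$.

Now let $p\in\Pi$. For $t\ge0$ and $\lambda\in\Delta$, define $q_{t,\lambda}\in\Pi$ by
\[
q_{t,\lambda}(i^k)=\Big(1-\frac{\min\{t,w_i\}}{w_i}\Big)\,p(i^k)+\lambda_k\min\{t,w_i\}
\]
if $w_i>0$, and by $q_{t,\lambda}(i^k)=0$ otherwise. Let $T=\{i_1^1,\dots,i_m^m\}$ be a basic coalition with $w(T)>0$. If $t\ge\omega_T$, then $q_{t,\lambda}(T)\ge\sum_k\lambda_k\omega_T\ge w(T)$. If $t\le\omega_T$, then
\[
q_{t,\lambda}(T)=f_T(t):=p(T)+t\Big(1-\sum_{k=1}^m\frac{p(i_k^k)}{w_{i_k}}\Big).
\]
The function $f_T$ is affine, does not depend on $\lambda$, and satisfies $f_T(\omega_T)\ge w(T)$. Let $t_T$ be the smallest $t\in[0,\omega_T]$ with $f_T(t)\ge w(T)$. Then $q_{t,\lambda}(T)\ge w(T)$ for all $t\ge t_T$ and all $\lambda\in\Delta$.

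Pick $T$ that maximizes $t_T$, and set $t=t_T$. Then $q_{t,\lambda}$ is in the core for every $\lambda$. Since $p$ is not in the core, we have $t>0$. Hence $p(T)<w(T)$ and $q_{t,\lambda}(T)=w(T)$. Moreover,
\[
\sum_k\frac{p(i_k^k)}{w_{i_k}}\le\frac{p(T)}{\omega_T}<1,
\]
so we can choose $\lambda\in\Delta$ with $\lambda_k>p(i_k^k)/w_{i_k}$ for all $k$. Then each agent $i_k^k$ gains $t(\lambda_k-p(i_k^k)/w_{i_k})>0$, and $q_{t,\lambda}$ dominates $p$ via $T$.
\end{proof}

\section{vNM stable sets may not exist}\label{sec:nonexistence}

In this section we prove our main result.

\begin{theorem}\label{thm:main}
For all $m\ge3$ and $n\ge15$, there is a non-empty open subset of $\mathbb R_{>0}^{n^m}$ such that every $m$-sided market with valuation in this set has a non-empty core and no vNM stable set.
\end{theorem}

Section~\ref{sec:construction} defines a three-sided market $w_D$ for a digraph $D$. Section~\ref{sec:confine} shows that, in all markets close to $w_D$, vNM stable sets lie in the principal section. Section~\ref{sec:tokernel} extracts a kernel of $D$ from each such set. Section~\ref{sec:moresides} concludes the proof.

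\subsection{The market of a digraph}\label{sec:construction}

Call a digraph \emph{admissible} if, for every vertex $u$, no arc goes from a vertex of $\out(u)$ to a vertex of $\out(u)\cup\{u\}$. The directed triangle is admissible. Fix an admissible digraph $D$.

\paragraph{Construction of $w_D$.} For each vertex $u$, there are five blocks $A_u,B_u,C_u,E_u,G_u$, each of value $1000$. For each vertex $u$ and each arc $uv$, the triples in Figure~\ref{fig:market} have the values shown. We call these triples \emph{listed}, and we call the listed triples other than the $S_u$ \emph{tests}. The triples that are neither blocks nor listed are called \emph{null}, and have value $0$.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{||c|ccc|r||}
\hline
Triple & Side 1 & Side 2 & Side 3 & Value\\
\hline\hline
$S_u$ & $A_u^1$ & $B_u^2$ & $C_u^3$ & $50$\\
$T^1_u$ & $A_u^1$ & $B_u^2$ & $E_u^3$ & $1000$\\
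$T^2_u$ & $B_u^1$ & $E_u^2$ & $G_u^3$ & $1900$\\
\hline
$T^3_{uv}$ & $B_v^1$ & $G_u^2$ & $C_u^3$ & $1300$\\
$T^4_{uv}$ & $C_v^1$ & $G_u^2$ & $C_u^3$ & $1300$\\
$T^5_{uv}$ & $A_u^1$ & $C_v^2$ & $B_v^3$ & $45$\\
$T^6_{uv}$ & $A_u^1$ & $B_v^2$ & $A_v^3$ & $1020$\\
\hline
\end{tabular}
\caption{The listed triples of $w_D$, for each vertex $u$ and each arc $uv$.}\label{fig:market}
\end{figure}

\begin{definition}
An imputation $p$ \emph{activates} the vertex $u$ if $p(S_u)\le w(S_u)$ and all members of $S_u$ have a positive payoff in $p$. For a set $\V$ of imputations, $K(\V)$ is the set of vertices activated by some member of $\V$.
\end{definition}

Note that, if $p$ dominates some imputation via $S_u$, then $p$ activates $u$. The next lemma explains the choice of the tests.

\begin{lemma}\label{lem:exact}
In the market $w_D$, let $p$ restrict to a division on each block, be safe at all tests, and activate $u$. Then, for every $v\in\out(u)$,
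\[
p(B_v^2)=p(C_v^3)=0,\qquad p(A_u^1)\ge45,\qquad p(A_v^1)\le30.
\]
\end{lemma}
\begin{proof}
Safety at $T_u^1$ gives $p(E_u^3)\ge950$, hence $p(E_u^2)\le50$. Since $p(B_u^2)>0$, agent $B_u^1$ is not full. So safety at $T_u^2$ gives $p(G_u^3)\ge850$, hence $p(G_u^2)\le150$. Each of $T^3_{uv}$ and $T^4_{uv}$ now receives at most $1200$, so $B_v^1$ and $C_v^1$ are full. The other agents of $B_v$ and $C_v$ therefore receive $0$. Safety at $T^5_{uv}$ gives $p(A_u^1)\ge45$, and safety at $T^6_{uv}$ gives $p(A_v^3)\ge970$.
\end{proof}

Until the end of Section~\ref{sec:tokernel}, we fix any valuation $w\ge0$ such that
\begin{equation}\label{eq:close}
|w(T)-w_D(T)|\le\tfrac12\qquad\text{for all triples }T.
\end{equation}

\paragraph{States.} We will need several explicit payoff vectors. A \emph{state} consists of five non-negative integer vectors $A,B,C,E,G$, each with three entries summing to $1000$, and each with first entry at least $1$. We write $A=(A^1,A^2,A^3)$, and so on. Assigning a state to each vertex gives each agent a \emph{nominal} payoff. It also defines a vector $p$: agents of sides $2$ and $3$ receive their nominal payoffs, and each agent of side $1$ receives the rest of the value of her block under $w$.

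The payoff of an agent of side $1$ is then within $\frac12$ of her nominal payoff, and she is full if her block is assigned $(1000,0,0)$. Each triple has only one agent of side $1$, so~\eqref{eq:close} implies the following.

\begin{obs}\label{obs:round}
Let $p$ be defined by states and let $T$ be a triple. If the nominal total of $T$ is larger than $w_D(T)$, then $p(T)\ge w(T)$. If it is smaller, then $p(T)\le w(T)$. In particular, $p(T)\ge w(T)$ for all null triples.
\end{obs}

To check the tests of an arc, define the \emph{supply} $s=(s_1,s_2)$ and the \emph{demand} $d=(d_1,d_2)$ of a state by
\begin{align*}
s_1&=G^2+C^3, & d_1&=\max\{1300-B^1,\ 1300-C^1\},\\
s_2&=A^1, & d_2&=\max\{45-C^2-B^3,\ 1020-B^2-A^3\}.
\end{align*}
In $d_1$, the term of $B$ or of $C$ is replaced by $-\infty$ if that vector is $(1000,0,0)$. For states $\sigma,\tau$, write $\sigma\to\tau$ if the supply of $\sigma$ is strictly larger than the demand of $\tau$ in both coordinates.

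\begin{obs}\label{obs:arc}
Let $uv$ be an arc, let $u$ have state $\sigma$, and let $v$ have state $\tau$. If $\sigma\to\tau$, then each of $T^3_{uv},\dots,T^6_{uv}$ has a nominal total larger than its value in $w_D$, or has a member of side $1$ whose block is assigned $(1000,0,0)$.
\end{obs}

\subsection{vNM stable sets lie in the principal section}\label{sec:confine}

\begin{lemma}\label{lem:confine}
The diagonal of $w$ is optimal, and every division of a single block extends to a point of the core. Consequently, every imputation outside $\Pi$ is dominated by a point of the core, and every vNM stable set is contained in $\Pi$.
\end{lemma}

\begin{figure}[ht]
\centering\scriptsize
\setlength{\tabcolsep}{3.5pt}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{||c|ccccc|rrr|cc||}
\hline
State & $A$ & $B$ & $C$ & $E$ & $G$ & $S$ & $T^1$ & $T^2$ & Supply & Demand\\
\hline\hline
$P$ & 980,10,10 & 590,400,10 & 330,10,660 & 10,980,10 & 10,650,340 & 2040 & 1390 & 1910 & 1310, 980 & 970, 610\\
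$Q$ & 620,10,370 & 330,660,10 & 330,40,630 & 10,980,10 & 10,390,600 & 1910 & 1290 & 1910 & 1020, 620 & 970, $-5$\\
\hline
$M_A$ & $*$ & 10,980,10 & 10,10,980 & 10,960,30 & 10,10,980 & 1960 & 1010 & 1950 & 990, 0 & 1290, 40\\
$M_B$ & 940,10,50 & $*$ & 10,10,980 & 10,925,65 & 10,10,980 & 1920 & 1005 & 1905 & 990, 940 & 1300, 970\\
$M_C$ & 980,10,10 & 950,40,10 & $*$ & 10,980,10 & 10,980,10 & 1020 & 1030 & 1940 & 980, 980 & 1300, 970\\
$M_E$ & 980,10,10 & 950,40,10 & 10,10,980 & $*$ & 10,10,980 & 2000 & 1020 & 1930 & 990, 980 & 1290, 970\\
$M_G$ & 980,10,10 & 950,40,10 & 10,10,980 & 10,980,10 & $*$ & 2000 & 1030 & 1930 & 980, 980 & 1290, 970\\
\hline
\end{tabular}
\caption{The states used in Lemma~\ref{lem:confine}. Columns $S,T^1,T^2$ give nominal totals. The last five columns are computed with $(0,0,0)$ in place of $*$.}\label{fig:core}
\end{figure}

\begin{proof}
Let a division of block $X_u$ be given, where $X\in\{A,B,C,E,G\}$. Using Figure~\ref{fig:core}, assign $M_X$ to $u$, assign $Q$ to the vertices of $\out(u)$, and assign $P$ to all other vertices. Let $p$ be the resulting vector, with the given division in place of $*$. Since the division is non-negative, lower bounds computed with $(0,0,0)$ in its place are valid for $p$.

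In each row of the figure, the totals of $S,T^1,T^2$ exceed $50$, $1000$, $1900$, respectively. Moreover, we have $M_X\to Q$, $Q\to P$, and $P\to\tau$ for every state $\tau$ of the figure. Since $D$ is admissible, this covers all arcs. No row uses the vector $(1000,0,0)$, so Observations~\ref{obs:round} and~\ref{obs:arc} give $p(T)\ge w(T)$ for all listed triples. A null triple has a member outside $X_u$, who receives at least $9.5$. Hence $p(T)\ge w(T)$ for all triples. It follows that $\nu(N)\le p(N)=\sum_iw_i$, so the diagonal is optimal and $p$ is in the core.

An imputation outside $\Pi$ gives some block less than its value. It is therefore strictly below a division of that block, and is dominated by a core point that extends this division. The last statement follows from Lemma~\ref{lem:basic}.
\end{proof}

\subsection{From vNM stable sets to kernels}\label{sec:tokernel}

\begin{theorem}\label{thm:tokernel}
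Let $w\geq0$ satisfy~\eqref{eq:close}. If $\V$ is a vNM stable set of $w$, then $K(\V)$ is a kernel of $D$.
\end{theorem}

\begin{figure}[ht]
\centering\scriptsize
\setlength{\tabcolsep}{3.5pt}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{||c|ccccc|rrr|cc||}
\hline
State & $A$ & $B$ & $C$ & $E$ & $G$ & $S$ & $T^1$ & $T^2$ & Supply & Demand\\
\hline\hline
$R$ & 480,0,520 & 520,480,0 & 520,30,450 & 10,940,50 & 10,540,450 & 1410 & 1010 & 1910 & 990, 480 & 780, 20\\
\hline
$F_1$ & 55,0,945 & 945,55,0 & 350,0,650 & 5,110,885 & 5,145,850 & 760 & \textbf{995} & 1905 & 795, 55 & 950, 45\\
\hline
$F_2$ & 400,0,600 & 1000,0,0 & 350,0,650 & 5,120,875 & 5,220,775 & 1050 & 1275 & full & 870, 400 & 950, 420\\
\hline
$F_3$ & 400,0,600 & 1000,0,0 & 945,0,55 & 1,0,999 & 5,230,765 & 455 & 1399 & full & 285, 400 & 355, 420\\
$H_3$ & 100,0,900 & 1000,0,0 & 1000,0,0 & 1,0,999 & 1,999,0 & 100 & 1099 & full & 999, 100 & $-\infty$, 120\\
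\hline
$F_5$ & 40,0,960 & 1000,0,0 & 350,0,650 & 1,0,999 & 1,999,0 & 690 & 1039 & full & 1649, 40 & 950, 60\\
$H_5$ & 480,0,520 & 518,480,2 & 548,2,450 & 10,940,50 & 10,540,450 & 1410 & 1010 & 1908 & 990, 480 & 782, 41\\
\hline
$F_6$ & 52,0,948 & 1000,0,0 & 350,0,650 & 1,0,999 & 1,999,0 & 702 & 1051 & full & 1649, 52 & 950, 72\\
$H_6$ & 35,0,965 & 998,2,0 & 330,0,670 & 1,34,965 & 1,129,870 & 707 & 1002 & 1902 & 799, 35 & 970, 53\\
\hline
$W$ & 47,0,953 & 999,1,0 & 999,0,1 & 1,0,999 & 1,0,999 & \textbf{49} & 1047 & 1998 & 1, 47 & 301, 66\\
$L$ & 25,0,975 & 1000,0,0 & 1000,0,0 & 1,0,999 & 1,999,0 & \textbf{25} & 1024 & full & 999, 25 & $-\infty$, 45\\
\hline
\end{tabular}
\caption{The states used in Theorem~\ref{thm:tokernel}. The entry ``full'' means that the member $B^1$ of $T^2$ is full. Each state is safe at $S,T^1,T^2$, except possibly at the three totals in bold.}\label{fig:probes}
\end{figure}

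\begin{proof}
By Lemma~\ref{lem:confine}, we have $\V\subseteq\Pi$. We use the states of Figure~\ref{fig:probes}, and every vertex whose state is not specified has state $R$. The last two columns of the figure show that
\begin{equation}\label{eq:arrows}
R\to\sigma\ \text{ for all }\sigma,\qquad \sigma\to R\ \text{ for all }\sigma\neq F_3,W,\qquad F_3\to H_3,\qquad W\to L.
\end{equation}

\begin{claim}\label{cl:probes}
Let $uv$ be an arc. Each of the following assignments defines a $T$-probe, with the given nominal payoffs on $T$, ordered by side.
\begin{center}
\upshape\renewcommand{\arraystretch}{1.2}
\begin{tabular}{||c|l|c||}
\hline
$T$ & Assignment & Nominal payoffs on $T$\\
\hline\hline
$T^1_u$ & $F_1$ at $u$ & $(55,55,885)$\\
$T^2_u$ & $F_2$ at $u$ & $(1000,120,775)$\\
$T^3_{uv}$, $T^4_{uv}$ & $F_3$ at $u$, and $H_3$ at all vertices of $\out(u)$ & $(1000,230,55)$\\
$T^5_{uv}$ & $F_5$ at $u$, and $H_5$ at $v$ & $(40,2,2)$\\
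$T^6_{uv}$ & $F_6$ at $u$, and $H_6$ at $v$ & $(52,2,965)$\\
\hline
\end{tabular}
\end{center}
\end{claim}
\begin{claimproof}
In each row, the nominal total of $T$ is smaller than $w_D(T)$, so $T$ receives at most $w(T)$ by Observation~\ref{obs:round}. Safety at blocks and null triples is automatic, and safety at the listed triples of vertices is read from Figure~\ref{fig:probes}. By~\eqref{eq:arrows} and admissibility, Observation~\ref{obs:arc} applies to all arcs, except to $uv$ in the last two rows. There, $T^3_{uv}$ and $T^4_{uv}$ have nominal totals above $1649$. In the row of $T^5_{uv}$, the nominal total of $T^6_{uv}$ is $1040>1020$. In the row of $T^6_{uv}$, that of $T^5_{uv}$ is $52>45$.
\end{claimproof}

The probes give a version of Lemma~\ref{lem:exact} that survives the perturbation.

\begin{claim}\label{cl:force}
Let $p\in\V$ activate $u$, and let $v\in\out(u)$. Then
\[
p(B_v^2)=p(C_v^3)=0,\qquad p(A_u^1)\ge39.5,\qquad p(A_v^1)\le35.5.
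\]
\end{claim}
\begin{claimproof}
The payoffs $p(A_u^1),p(B_u^2),p(C_u^3)$ are positive and smaller than $50.5$, and each block has value at most $1000.5$. We apply Lemma~\ref{lem:probe} to the probes of Claim~\ref{cl:probes}, in order.
\begin{enumerate}
\item The $T^1_u$-probe exceeds $p$ at $A_u^1$ and $B_u^2$. Hence $p(E_u^3)\ge885$, and so $p(E_u^2)\le115.5$.
\item Agent $B_u^1$ is full in the $T^2_u$-probe, but not in $p$, because $p(B_u^2)>0$. This probe also exceeds $p$ at $E_u^2$. Hence $p(G_u^3)\ge775$, and so $p(G_u^2)\le225.5$.
\item The probe for $T^3_{uv}$ and $T^4_{uv}$ exceeds $p$ at $G_u^2$ and $C_u^3$. Hence $B_v^1$ and $C_v^1$ are full in $p$, and the other agents of $B_v$ and $C_v$ receive $0$.
\item The $T^5_{uv}$-probe exceeds $p$ at $C_v^2$ and $B_v^3$. Hence $p(A_u^1)\ge39.5$.
\item The $T^6_{uv}$-probe exceeds $p$ at $A_u^1$ and $B_v^2$. Hence $p(A_v^3)\ge965$.
\end{enumerate}
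The last inequality gives $p(A_v^1)\le35.5$.
\end{claimproof}

For a vertex $u$, let $q_u$ be the point with state $W$ at $u$ and state $L$ at all vertices of $\out(u)$. It activates $u$, with nominal payoffs $(47,1,1)$ on $S_u$. By Figure~\ref{fig:probes}, \eqref{eq:arrows}, and admissibility, it is safe at every triple other than $S_u$ and the $S_v$ with $v\in\out(u)$.

\begin{claim}\label{cl:absorb}
If $u\notin K(\V)$, then $\out(u)\cap K(\V)\neq\emptyset$.
\end{claim}
\begin{claimproof}
Since $q_u$ activates $u$, it is not in $\V$, so some $p\in\V$ dominates it. By Observation~\ref{obs:safe}, this happens via $S_v$ for some $v\in\out(u)\cup\{u\}$. Then $p$ activates $v$. Hence $v\in K(\V)$, and in particular $v\neq u$.
\end{claimproof}

\begin{claim}\label{cl:indep}
If $u\in K(\V)$, then $\out(u)\cap K(\V)=\emptyset$.
\end{claim}
\begin{claimproof}
Suppose that $p,p'\in\V$ activate $u$ and $v\in\out(u)$, respectively. By Claim~\ref{cl:force}, the payoffs of $p$ on $S_v$ are at most $(35.5,0,0)$. If $\out(v)\neq\emptyset$, then Claim~\ref{cl:force} applied to $p'$ gives $p'(A_v^1)\ge39.5$. So $p'$ dominates $p$ via $S_v$, contradicting internal stability. If $\out(v)=\emptyset$, then $q_v$ is an $S_v$-probe and $p<q_v$ on $S_v$, contradicting Lemma~\ref{lem:probe}.
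\end{claimproof}

Claims~\ref{cl:absorb} and~\ref{cl:indep} say that $K(\V)$ is a kernel.
\end{proof}

\subsection{Concluding the proof}\label{sec:moresides}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be the directed triangle, which has no kernel. The market $w_D$ has $15$ agents per side. By Lemma~\ref{lem:confine} and Theorem~\ref{thm:tokernel}, every $w$ with $w_D(T)<w(T)<w_D(T)+\frac12$ for all $T$ has a non-empty core and no vNM stable set. This proves the case $m=3$, $n=15$.

In general, add $n-15$ spare blocks of value $1000$. Then replace each agent $i^2$ by the \emph{group} $\{i^2,i^4,\dots,i^m\}$ of $m-2$ agents. Blocks and listed triples become basic coalitions of an $m$-sided market, and keep their names and values. All other basic coalitions are null and have value $0$. Let $w$ be obtained by increasing each value by an amount in $(0,\frac1{2m})$. For a payoff vector $p$, let $\bar p$ be the three-sided vector obtained by summing over each group, and call $p$ a \emph{lift} of $\bar p$. In vectors defined by states, spare blocks have nominal payoffs $(980,10,10)$. We check that each step of the proof applies to $w$.

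\emph{Lemma~\ref{lem:confine}.} Keep the given division of a block, use the same states elsewhere (state $P$ at all vertices if the block is spare), and split equally in all other groups. Listed coalitions receive the same totals as before. A null coalition has a member outside the given block, who receives at least $9.5/(m-2)>\frac1{2m}$. So the lemma holds, and the core is non-empty.

\emph{Claims~\ref{cl:probes} and~\ref{cl:force}.} Safety of the points built from Figure~\ref{fig:probes} was deduced only from totals of listed coalitions and from payoffs of side $1$. Hence it holds for all their non-negative lifts. If $q$ is one of the $T$-probes and $\bar p<q$ on $T$, then some lift of $q$ exceeds $p$ at every member of $T$. By Lemma~\ref{lem:probe}, this is impossible for $p\in\V$. So Claim~\ref{cl:force} holds for $\bar p$ whenever $p\in\V$ activates $u$.

\emph{Claims~\ref{cl:absorb} and~\ref{cl:indep}.} Lift each $q_u$ by splitting equally, so that all members of $S_u$ have a positive payoff. In Claim~\ref{cl:indep}, the point $p$ gives $0$ to every member of $S_v$ other than $A_v^1$. Both proofs are then unchanged.

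Thus a vNM stable set of $w$ would again yield a kernel of $D$.
\end{proof}

\section{On the structure and complexity of vNM stable sets}\label{sec:complexity}

We return to three sides and to the unperturbed market $w_D$, and prove a converse of Theorem~\ref{thm:tokernel}.

\begin{theorem}\label{thm:bijection}
Let $D$ be an admissible digraph. The map $\V\mapsto K(\V)$ is a bijection between the vNM stable sets of $w_D$ and the kernels of $D$.
\end{theorem}

\subsection{From kernels to vNM stable sets}

Let $\Pi_0$ be the set of points of $\Pi$ that are safe at all tests. These points are also safe at all blocks and null triples. Call $p\in\Pi_0$ \emph{totally safe} if it is safe at every $S_u$, that is, if $p(S_u)\ge50$ for all $u$.

\begin{lemma}\label{lem:support}
Every imputation outside $\Pi_0$ is dominated by a totally safe point.
\end{lemma}
\begin{proof}
For imputations outside $\Pi$, this follows from Lemma~\ref{lem:confine}. So let $p\in\Pi$ be unsafe at a test $T$. Each member of $T$ receives less than $1000$, and $p(T)<w_D(T)<3000$. Hence there is $z=(z_1,z_2,z_3)\in[0,1000]^3$, indexed by side, with sum $w_D(T)$ and with $p<z$ on $T$. It suffices to extend $z$ to a totally safe point.

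We describe the divisions of the blocks $A,B,C,E,G$ of a vertex by a list of five symbols. A digit $k$ means that the agent of side $k$ is full. The symbol $*$ means any division that agrees with $z$. Let $\alpha=[1,1,1,2,2]$ and $\beta=[1,2,2,2,2]$. The following facts are read from Figure~\ref{fig:market}.
\begin{enumerate}
\item[(i)] At a vertex with list $\alpha$ or $\beta$, the triples $S,T^1,T^2$ and all tests of outgoing arcs have a full member.
\item[(ii)] The tests $T^3,T^4$ of an arc have a full member if its head has list $\alpha$, or if $C^3$ or $G^2$ is full at its tail.
\item[(iii)] The tests $T^5,T^6$ of an arc have a full member if its head has list $\beta$, or if $A^1$ is full at its tail.
\end{enumerate}
We extend $z$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{||l|c|c|c||}
\hline
$T$ & Vertex $u$ & Vertex $v$ & Others\\
\hline\hline
$T^1_u$ & $[*,*,3,*,3]$ & & $\beta$\\
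$T^2_u$ & $[1,*,3,*,*]$ & & $\beta$\\
$T^3_{uv}$ & $[1,2,*,2,*]$ & $[1,*,1,2,2]$ & $\alpha$\\
$T^4_{uv}$ & $[1,2,*,2,*]$ & $[1,1,*,2,2]$ & $\alpha$\\
$T^5_{uv}$ & $[*,2,3,2,2]$ & $[(930,0,70),\ (0,1000-z_3,z_3),\ *,2,2]$ & $\beta$\\
$T^6_{uv}$, $z_2\ge z_3$ & $[*,2,3,2,2]$ & $[(1000-z_3,0,z_3),\ (0,z_2,1000-z_2),\ 2,2,2]$ & $\beta$\\
$T^6_{uv}$, $z_2<z_3$ & $[*,2,3,2,2]$ & $[(1000-z_3,0,z_3),\ (0,z_2,1000-z_2),\ 3,3,3]$ & $\beta$\\
\hline
\end{tabular}
\end{center}
In each row, $T$ receives exactly its value. Recall that $vu$ is not an arc. By (i)--(iii) and Figure~\ref{fig:market}, every other listed triple has a full member, with the following exceptions.
\begin{itemize}
\item In the row of $T^5_{uv}$, agent $B_v^2$ receives at least $955$. So $T^6_{uv}$ receives at least $955+70$, while $S_v$ and $T_v^1$ receive at least $930+955$.
\item In the first row of $T^6_{uv}$, the triples $S_v$ and $T_v^1$ receive at least $1000-z_3+z_2\ge1000$.
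\item In the second row of $T^6_{uv}$, we have $z_2<510$. So $T^5_{uv}$ receives more than $490$.
\end{itemize}
Each of these triples receives at least its value, so the point is totally safe.
\end{proof}

For a vertex $u$, let $Z_u$ be the set of vectors $z=(z_1,z_2,z_3)$ on $S_u$ with positive entries and sum $50$ that moreover satisfy $z_1\ge45$ if $\out(u)\neq\emptyset$. Note that $(48,1,1)\in Z_u$.

\begin{lemma}\label{lem:witness}
Every $z\in Z_u$ extends to a point $q_{u,z}\in\Pi_0$ such that $q_{u,z}(S_v)\ge50$ for all vertices $v\notin\out(u)$.
\end{lemma}
\begin{proof}
Assign state $L$ to the vertices of $\out(u)$, and state $R$ to all other vertices except $u$. At $u$, use the divisions
\[
A=(z_1,0,1000-z_1),\quad B=(1000-z_2,z_2,0),\quad C=(1000-z_3,0,z_3),\quad E=G=(0,0,1000).
\]
The tests $T^1_u,T^2_u$ have a full member. For $v\in\out(u)$, so do $T^3_{uv},T^4_{uv}$, while $T^5_{uv}$ receives $z_1\ge45$ and $T^6_{uv}$ receives $z_1+975\ge1020$. The in-neighbors of $u$ have state $R$, with supply $(990,480)$, and the demand at $u$ is at most $(350,70)$. The remaining triples are handled by Figure~\ref{fig:probes} and~\eqref{eq:arrows}.
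\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bijection}]
For a kernel $K$, define
\[
\V_K=\{p\in\Pi_0:\text{ there are no }u\in K\text{ and }z\in Z_u\text{ with }p<z\text{ on }S_u\}.
\]
This set contains all totally safe points. It also contains $q_{u,z}$ for all $u\in K$ and $z\in Z_u$, because $K\cap\out(u)=\emptyset$.

\begin{claim}\label{cl:VK}
$\V_K$ is vNM stable, and $K(\V_K)=K$.
\end{claim}
\begin{claimproof}
Imputations outside $\Pi_0$ are dominated by a point of $\V_K$ by Lemma~\ref{lem:support}. A point of $\Pi_0\setminus\V_K$ is dominated by some $q_{u,z}$ with $u\in K$. So $\V_K$ is externally stable.

The points $q_{u,z}$ show that $K\subseteq K(\V_K)$. Conversely, let $p\in\Pi_0$ activate $u\notin K$, and pick $v\in\out(u)\cap K$. By Lemma~\ref{lem:exact}, we have $p<(48,1,1)$ on $S_v$, so $p\notin\V_K$. Hence $K(\V_K)=K$.

Last, suppose that $p\in\V_K$ dominates $p'\in\V_K$. By Observation~\ref{obs:safe}, it does so via some $S_u$. Then $p$ activates $u$, so $u\in K$. Restrict $p$ to $S_u$ and increase the first entry until the sum is $50$. The resulting vector $z$ is in $Z_u$ by Lemma~\ref{lem:exact}, and $p'<z$ on $S_u$, a contradiction.
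\end{claimproof}

\begin{claim}\label{cl:unique}
If $\V$ is vNM stable, then $\V=\V_{K(\V)}$.
\end{claim}
\begin{claimproof}
The set $K=K(\V)$ is a kernel by Theorem~\ref{thm:tokernel}. Since $\V\subseteq\Pi$, no member of $\V$ dominates a totally safe point. Hence $\V$ contains all such points, and $\V\subseteq\Pi_0$ by Lemma~\ref{lem:support}.

Let $u\in K$ and $z\in Z_u$. A member of $\V$ could dominate $q_{u,z}$ only via some $S_v$ with $v\in\out(u)$. It would then activate $v$, which is impossible as $v\notin K$. So $q_{u,z}\in\V$, and internal stability gives $\V\subseteq\V_K$. Equality follows because $\V$ is externally stable and $\V_K$ is internally stable.
\end{claimproof}

By the two claims, $K\mapsto\V_K$ is the inverse of $\V\mapsto K(\V)$.
\end{proof}

\subsection{\texttt{EvNM} is NP-hard}

\begin{cor}\label{cor:hard}
Given any digraph, one can construct in polynomial time a three-sided market whose vNM stable sets are in bijection with its kernels. Hence \texttt{EvNM} is NP-hard, even if all values are at most $1900$. Counting vNM stable sets is \#P-hard, even for markets that have finitely many.
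\end{cor}
\begin{proof}
Replace each arc $uv$ by a directed path $u,u',u'',v$ through two new vertices. The resulting digraph $D$ is admissible. In a kernel of $D$, vertex $u''$ is present if and only if $v$ is absent, so $u'$ is present if and only if $v$ is present. Hence restriction to the original vertices is a bijection between the kernels of the two digraphs. Now apply Theorem~\ref{thm:bijection} to $w_D$. Its diagonal is optimal, and assigning state $P$ to all vertices gives a point of its core. The hardness statements follow from~\cite{Chvatal,SC}.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The two main theorems on vNM stability in the assignment game behave differently when sides are added. The dominant diagonal characterizes core stability for any number of sides. Existence is specific to two sides: with three, it fails on an open set of markets and is NP-hard to decide.

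Some questions remain. We have not tried to minimize the number of agents, and we do not know the smallest $n$ for which a three-sided market can lack a vNM stable set. In $w_D$, no triple is worth more than $1.9$ times a block that it meets, while Theorem~\ref{thm:core} guarantees existence when this ratio is at most $1$. It would be interesting to locate the threshold. Finally, we have only proved a lower bound on the complexity of \texttt{EvNM}, and we do not know whether it belongs to NP.

\appendix
\section{Proof of Lemma~\ref{lem:basic}}\label{app:basic}
\begin{proof}
Let $q$ dominate $p$ via $S$. Since $q>p\ge0$ on $S$, we have $\nu(S)\ge q(S)>0$. Hence $\nu(S)$ is attained by a non-empty family $\mu$ of disjoint basic coalitions contained in $S$, and
\[
\sum_{T\in\mu}q(T)\le q(S)\le\nu(S)=\sum_{T\in\mu}w(T).
\]
So some $T\in\mu$ satisfies $q(T)\le w(T)=\nu(T)$, and $q$ dominates $p$ via $T$. In particular $p(T)<w(T)$, so $p$ is not in the core. Points of the core are therefore undominated, and they belong to every externally stable set.
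\end{proof}

\end{document}
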